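\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
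\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Trace formula for non-selfadjoint Dirac operators]{A Gutzwiller trace formula and two-term Weyl laws for non-selfadjoint Dirac operators on a stationary spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Islam obtained a Duistermaat-Guillemin-Gutzwiller trace formula and a Weyl law for symmetric Dirac-type operators of definite type on a spatially compact stationary spacetime. We remove both the symmetry and the definiteness. The trace formula and the Weyl law with sharp remainder hold for every stationary Dirac-type or normally hyperbolic operator on a vector bundle. If the periodic light rays have measure zero, we bound the error in the two-term Weyl law by the spread of the Lyapunov exponents of parallel transport. This gives the two-term law for Islam's operators and for the natural operators on tensors and spinors, including the remainder conjectured by Strohmaier and Zelditch. Finally, in every spacetime dimension $d\geq3$, we construct Dirac-type operators for which the two-term law is false although the periodic light rays have measure zero.
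\end{abstract}

\maketitle

\section{Introduction}

\subsection{Trace formulae on stationary spacetimes}
How much of spectral geometry survives when the frequencies are no longer real? On a closed Riemannian manifold, Duistermaat and Guillemin~\cite{DG} expressed the singularities of the wave trace through closed geodesics. They also improved the remainder in Weyl's law when the closed geodesics have measure zero. Strohmaier and Zelditch~\cite{SZ} found a relativistic form of the trace formula, in which a timelike Killing flow acts on the solutions of the scalar wave equation. They conjectured that the improved remainder holds there too.

Islam~\cite[Sec.~4.3.2]{Is} treated Dirac-type operators $D$ under three hypotheses:
\begin{enumerate}
\item[(a)] $D$ is symmetric for an invariant sesquilinear form;
\item[(b)] this form, composed with Clifford multiplication by the unit conormal of a Cauchy hypersurface, is positive definite;
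\item[(c)] $D$ commutes with the Killing flow.
\end{enumerate}
Hypotheses (a) and (b) make the flow unitary on $\ker D$. They exclude damping terms. With the natural forms, (b) also excludes the Hodge-Dirac operator and the Dirac operator on vector-spinors, and the Hodge-d'Alembertian is left in~\cite{Is} for future work. We keep only (c), without which the flow does not act on $\ker D$ at all.

\subsection{Primary results}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d=n+1\geq2$, with a compact Cauchy hypersurface $\Sigma$ and a complete timelike Killing field $Z$. As in~\cite{SZ,Is} we write
\[
M=\R\times\Sigma,\qquad Z=\partial_t,\qquad
g=\beta^2dt^2-h_{ij}(dx^i+\alpha^idt)(dx^j+\alpha^jdt),\qquad |\alpha|_h<\beta .
\]

\begin{assumption}\label{asp}
The Killing flow lifts to a one-parameter group of automorphisms of a complex vector bundle $E\to M$. The operator $P$ on $E$ is of Dirac type or is normally hyperbolic, and it commutes with this group.
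\end{assumption}

Put $\Box=P^2$ and $\epsilon_P=\frac12$ in the first case, and $\Box=P$ and $\epsilon_P=1$ in the second. Let $\nabla$ be the Weitzenb\"ock connection, the unique connection for which $\Box+\tr_g\nabla^2$ has order zero. Let $\pounds_Z$ be the generator of the action on sections, and set
\[
L=i\pounds_Z|_{\ker P},\qquad U_t=e^{-itL},\qquad \Phi=i(\pounds_Z-\nabla_Z)\in C^\infty(M;\operatorname{End}E).
\]
Here $\ker P$ consists of the smooth solutions. The eigenvalues $\lambda_j$ of $L$ are repeated according to algebraic multiplicity. Replacing $Z$ by $-Z$ turns $L$ into $-L$, which is the sign used in~\cite{Is}. We therefore state asymptotics only for $\Re\lambda_j\to+\infty$.

The classical dynamics takes place on $T^*\Sigma\setminus0$, which parametrises the scaled lightlike geodesics. Put
\[
h_\pm(x,\xi)=-\xi(\alpha)\pm\beta|\xi|_h,\qquad H=h_+>0>h_- .
\]
Let $\Psi_t$ be the Hamiltonian flow of $H$ on $\cN_1=\{H=1\}$, equipped with the Liouville measure, and let $\cP\subset\R\setminus\{0\}$ be its set of periods. If $x(t)$ is the base point of $\Psi_t\gamma$, then $t\mapsto(t,x(t))$ is a reparametrised lightlike geodesic. Parallel transport by $\nabla$ along it, followed by the lifted Killing flow back to $\Sigma$, defines a cocycle $\cT_t(\gamma):E_{x(0)}\to E_{x(t)}$. Its extreme Lyapunov exponents are
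\[
\chi_\pm=\pm\esssup_{\gamma\in\cN_1}\ \lim_{T\to\infty}T^{-1}\log\|\cT_{\pm T}(\gamma)\| .
\]
The limits exist almost everywhere by the subadditive ergodic theorem, and $\chi_-\le\chi_+$. The projection to $\Sigma$ of the measure $(2\pi)^{-n}dx\,d\xi$ on $\{H\le1\}$ is
\[
d\nu=(2\pi)^{-n}\vol(\mathbb B^n)\,\beta\,(\beta^2-|\alpha|_h^2)^{-d/2}\,dv_h ,
\]
and we define
\[
c_0=\epsilon_P\,\rk E\int_\Sigma d\nu,\qquad c_1=-n\,\epsilon_P\int_\Sigma\tr\Phi\,d\nu .
\]

\begin{theorem}[Trace formula]\label{thm:trace}
Under Assumption~\ref{asp} the following statements hold.
\begin{enumerate}
\item[(i)] The eigenvalues of $L$ have finite multiplicities and form a discrete subset of a horizontal strip. For $\varphi\in C_c^\infty(\R)$, the operator $U_\varphi=\int\varphi(t)U_t\,dt$ is smoothing on Cauchy data, and $\Tr U_\varphi=\sum_j\hat\varphi(\lambda_j)$ with absolute convergence. The distribution $\Tr U_t$ so defined is smooth outside $\{0\}\cup\cP$.
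\item[(ii)] If $\varphi=1$ near $0$ and $\supp\varphi$ is small, then as $\lambda\to+\infty$
\[
\frac1{2\pi}\sum_j\hat\varphi(\lambda_j-\lambda)\sim nc_0\lambda^{n-1}+(n-1)c_1\lambda^{n-2}+\sum_{k\geq3}c_k'\lambda^{n-k}.
\]
\item[(iii)] Let $T\in\cP$ and suppose that the fixed point set of $\Psi_T$ in $\cN_1$ is clean, with components $F$. If $\varphi=1$ near $T$ and $\supp\varphi$ is small, then
\[
\sum_j\hat\varphi(\lambda_j-\lambda)\sim e^{iT\lambda}\sum_F\Big(\frac{\lambda}{2\pi i}\Big)^{\frac{\dim F-1}2}i^{-m_F}
\Big(\epsilon_P\int_F\tr\cT_T\,d\mu_F+\sum_{k\geq1}c_{F,k}\lambda^{-k}\Big),
\]
where $d\mu_F$ and $m_F$ are the canonical density and the Maslov index of~\cite[Thm.~4.5]{DG}. In particular, a non-degenerate orbit $\gamma$ with primitive period $T_\gamma^\#$ and linearised Poincar\'e map $\mathrm P_\gamma$ contributes
\[
\epsilon_P\,e^{iT\lambda}\,\frac{i^{-m_\gamma}\,T_\gamma^\#\,\tr\cT_T(\gamma)}{|\det(I-\mathrm P_\gamma)|^{1/2}}+O(\lambda^{-1}).
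\]
\end{enumerate}
\end{theorem}

Even under (a) and (b), our coefficients differ from those printed in~\cite[Sec.~4.3.2]{Is}. The constant $r$ there involves a choice of lightlike covector, and is replaced here by $\frac12\rk E$. The orbit term there carries a power $\tau^{d-2}$ of the frequency, which occurs neither here nor in~\cite{DG,SZ}.

Let $\fN(\lambda)=\#\{j:0\le\Re\lambda_j\le\lambda\}$. We call the spacetime \emph{aperiodic} if the periodic points of $\Psi_t$ have measure zero. This forces $n\geq2$.

\begin{theorem}[Weyl laws]\label{thm:weyl}
Under Assumption~\ref{asp}, $\fN(\lambda)=c_0\lambda^n+O(\lambda^{n-1})$. If the spacetime is aperiodic, then
\begin{equation}\label{eq:main}
\limsup_{\lambda\to\infty}\frac{|\fN(\lambda)-c_0\lambda^n-(\Re c_1)\lambda^{n-1}|}{nc_0\lambda^{n-1}}\le\frac{\chi_+-\chi_-}2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
On an aperiodic spacetime, under Assumption~\ref{asp}, the two-term law
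\[
\fN(\lambda)=c_0\lambda^n+(\Re c_1)\lambda^{n-1}+o(\lambda^{n-1})
\]
holds whenever $\chi_+=\chi_-$. It also holds in each of the following cases.
\begin{enumerate}
\item[(i)] $P$ is a Dirac-type operator satisfying \textup{(a)} and \textup{(b)}.
\item[(ii)] $E$ is associated with the orthonormal frame bundle, or with a spin structure, by a finite-dimensional representation, the lift is the natural one, and $\nabla$ is the Levi-Civita connection. In this case $c_1=0$.
\end{enumerate}
\end{corollary}

Case (ii) covers the Hodge-Dirac operator and the Dirac operator on vector-spinors. It also covers the scalar, Hodge and Lichnerowicz d'Alembertians with any stationary matrix potential. The scalar case contains the conjecture stated after~\cite[Cor.~1.5]{SZ}.

The selfadjoint theory suggests that the right-hand side of~\eqref{eq:main} could always be replaced by zero. This is false in every dimension in which the question arises.

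\begin{theorem}[Failure of the two-term law]\label{thm:counter}
For every $d\geq3$ there are an aperiodic ultrastatic spacetime of dimension $d$ and a constant $c>0$ with the following property. For every $\eta>0$ there are an operator $P$ satisfying Assumption~\ref{asp} and a sequence $\omega_k\to\infty$ such that
\begin{equation}\label{eq:cluster}
\fN(\omega_k+\eta)-\fN(\omega_k-\eta)\geq c\,\omega_k^{n-1}.
\end{equation}
One can take $P$ normally hyperbolic on a line bundle. One can also take $P$ of Dirac type, satisfying \textup{(a)} and \textup{(c)}, on a bundle whose rank depends only on $d$.
\end{theorem}

Any law $\fN(\lambda)=c_0\lambda^n+b\lambda^{n-1}+o(\lambda^{n-1})$ would make the left-hand side of~\eqref{eq:cluster} equal to $(2nc_0\eta+o(1))\omega_k^{n-1}$. Since $c_0$ does not depend on $\eta$, no such law holds for small $\eta$. Thus (b) cannot be dropped from Corollary~\ref{cor}(i), and the best constant in place of $\frac12$ in~\eqref{eq:main} is positive. We do not determine this constant.

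\subsection{Proof strategy and novelty}
The spectrum on $\ker D^2$ is the spectrum on $\ker D$ counted twice. As we need no positivity, we can work with normally hyperbolic operators throughout. These split into two half-wave operators with scalar principal symbols, and Theorem~\ref{thm:trace} follows from the classical calculus (Sections~\ref{sec:evol} and~\ref{sec:trace}).

The main new results are~\eqref{eq:main} and Theorem~\ref{thm:counter}. The trace formula tests the spectrum only against entire functions, and these do not determine a measure on a strip. In Section~\ref{sec:weyl} we confine most eigenvalues to $\chi_-\le\Im z\le\chi_+$, and then squeeze the indicator function of a half-plane between two explicit harmonic functions. In Section~\ref{sec:counter} we show that information is really lost. On a magnetic torus with an imaginary vector potential, exponentially small potentials can gather a positive proportion of the eigenvalues into prescribed small discs.

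\subsection{Conventions}
We put $\hat\varphi(z)=\int e^{-itz}\varphi(t)\,dt$ and $\hat\varphi(L-\lambda)=\int\varphi(t)e^{it\lambda}e^{-itL}dt$. For $\varphi\in C_c^\infty(\R)$, the function $\hat\varphi$ is entire and decreases rapidly in horizontal strips. The lift identifies $E$ with $\R\times E|_\Sigma$ and $\pounds_Z$ with $\partial_t$. Norms and adjoints refer to an auxiliary positive definite metric on $E|_\Sigma$. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Pseudodifferential operators are classical and act on half-density-valued sections. For scalar principal symbols we have, in a local frame,
\begin{equation}\label{eq:sub}
\sub(AB)=\sub(A)\,\sigma_B+\sigma_A\sub(B)+\tfrac1{2i}\{\sigma_A,\sigma_B\}.
\end{equation}

\section{Time evolution operator}\label{sec:evol}

\subsection{From $D$ to $D^2$}
\begin{lemma}\label{lem:double}
Let $P=D$ be of Dirac type. The multiplicity of each eigenvalue of $i\pounds_Z$ on $\ker D^2$ is twice its multiplicity on $\ker D$. If $U_\varphi$ is smoothing on $\ker D^2$, then it is smoothing on $\ker D$, and its trace there is half as large.
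\end{lemma}
\begin{proof}
Since $\sigma_D(dt)^2=\beta^{-2}$, we can write $D=\sigma_D(dt)(-i\partial_t+L_D)$, where $L_D$ is a first-order operator on $\Sigma$. The eigenvalues of its principal symbol are among the real non-zero numbers $h_\pm$. So $L_D$ is elliptic with parameter along the imaginary axis, and has compact resolvent.

A solution of $D^2u=0$ is determined by the freely prescribed data $(u,Du)|_\Sigma$. These are related to the usual Cauchy data by a differential operator with a differential inverse. On these data $i\partial_t$ acts by
\[
\begin{pmatrix}L_D&-\sigma_D(dt)^{-1}\\0&L_D\end{pmatrix}.
\]
Hence the Riesz projections and $U_\varphi$ are block triangular, and both diagonal blocks are the corresponding operators for $\ker D$. Root vectors are smooth by ellipticity. Taking traces proves the lemma.
\end{proof}

This explains the factor $\epsilon_P$. In proving Theorems~\ref{thm:trace} and~\ref{thm:weyl} we now assume $P=\Box$.

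\subsection{A normal form}
An operator on $E|_\Sigma\oplus E|_\Sigma$ is \emph{in normal form} if it is $\diag(Q_+,Q_-)$ plus a smoothing operator, where $Q_\pm$ are first-order pseudodifferential operators with scalar principal symbols $h_\pm$. Its \emph{transport} is the fundamental solution of $\dot v=-iq(\Psi_t\gamma)v$, where $q=\sub(Q_+)$. Write $\nabla=d+i(\Gamma_0\,dt+\Gamma_j\,dx^j)$ in a $t$-independent frame, so that $\Gamma_0=\Phi$.

\begin{lemma}\label{lem:normal}
An invertible pseudodifferential transformation of the Cauchy data brings $L$ into normal form, with
\begin{equation}\label{eq:q}
q=\Phi+\Gamma_j\,\partial_{\xi_j}H .
\end{equation}
The transport of this normal form is $\cT_t$.
\end{lemma}
\begin{proof}
We replace a solution $u$ by $\beta^{-1}u$, and $\Box$ by
\[
\beta\Box\beta=(i\partial_t)^2+A_1\,i\partial_t+A_2 ,
\]
where $A_k$ is a differential operator of order $k$ on $\Sigma$. At the covector $\tau\,dt+\xi$, this operator has principal symbol $p=(\tau+h_+)(\tau+h_-)$ and subprincipal symbol $\Gamma_0\,\partial_\tau p+\Gamma_j\,\partial_{\xi_j}p$. On the data $(u,i\partial_tu)|_\Sigma$ we have $L(f,f')=(f',-A_2f-A_1f')$.

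Put $\varrho=h_+-h_->0$. Since $2h_\pm+\sigma_{A_1}=\pm\varrho$ does not vanish, the equation
\[
Q_\pm^2+A_1Q_\pm+A_2=0\quad\text{modulo smoothing operators},\qquad\sigma_{Q_\pm}=h_\pm,
\]
can be solved order by order. The operator $Q_+-Q_-$ has positive principal symbol, hence index zero. We make it invertible by adding a smoothing operator to $Q_+$. Then $J(f_+,f_-)=(f_++f_-,\,Q_+f_++Q_-f_-)$ is invertible, and $J^{-1}LJ$ is in normal form.

By~\eqref{eq:sub}, the subprincipal part of the equation for $Q_+$ reads
\[
\varrho\,\sub(Q_+)-\tfrac1{2i}\{H,\varrho\}-\varrho\,(\Gamma_0+\Gamma_j\,\partial_{\xi_j}H)=0 .
\]
Now replace $Q_\pm$ by $CQ_\pm C^{-1}$, where $C$ is invertible with principal symbol $\varrho^{1/2}$. This subtracts $\frac1{2i}\{H,\log\varrho\}$ from $\sub(Q_+)$ and gives~\eqref{eq:q}. Finally, the right-hand side of~\eqref{eq:q} is $\Gamma$ evaluated on the velocity of $t\mapsto(t,x(t))$. So $\dot v=-iqv$ is the equation of parallel transport.
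\end{proof}

\subsection{Spectral theory of $L$}
An operator in normal form can be written as $L=A+iB$, where $A$ is selfadjoint, elliptic and in normal form, and $B$ is selfadjoint of order zero. Hence $L$ has compact resolvent on $L^2$, its root vectors are smooth, and its spectrum lies in a strip
\[
\Omega=\{|\Im z|\le y_0\},\qquad y_0>0 .
\]
It generates a group on every Sobolev space. Integration by parts shows that all the operators $L^kU_\varphi$ are bounded on these spaces, so $U_\varphi$ is smoothing.

A root space of $U_\varphi$ with non-zero eigenvalue is finite-dimensional and invariant under $U_t$. It is therefore spanned by root vectors of $L$. Conversely, on the root space of $L$ at $\lambda_j$, the operator $U_\varphi$ has the single eigenvalue $\hat\varphi(\lambda_j)$. Lidskii's theorem now gives the absolutely convergent series
\begin{equation}\label{eq:lidskii}
\Tr\hat\varphi(L-\lambda)=\sum_j\hat\varphi(\lambda_j-\lambda).
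\end{equation}

\section{Proof of the trace formula}\label{sec:trace}

The following is the calculus of Duistermaat and Guillemin in the form that we need.

\begin{proposition}\label{prop:DG}
Let $L$ be any operator in normal form, with transport $\cT_t$. Let $W=\diag(W_+,W_-)$ have order zero, let $w$ be the principal symbol of $W_+$, and put $I(\lambda)=\Tr(W\hat\varphi(L-\lambda))$.
\begin{enumerate}
\item[(i)] $I(\lambda)$ decreases rapidly as $\lambda\to-\infty$. It also does so as $\lambda\to+\infty$ if no point of the microsupport of $W_+$ is fixed by $\Psi_t$ for any $t\in\supp\varphi$.
\item[(ii)] If $\supp\varphi\cap\cP=\emptyset$, then $I(\lambda)$ has an asymptotic expansion in the powers $\lambda^{n-1-k}$, $k\geq0$, with leading term
\[
n(2\pi)^{1-n}\varphi(0)\,\lambda^{n-1}\int_{H\le1}\tr w\,dx\,d\xi .
\]
If $W=1$ and $\varphi=1$ near $0$, the next term is $-n(n-1)(2\pi)^{1-n}\lambda^{n-2}\int_{H\le1}\tr q\,dx\,d\xi$.
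\item[(iii)] If $W=1$ and $T,\varphi$ are as in Theorem~\ref{thm:trace}(iii), then $I(\lambda)$ has the expansion stated there, with $\epsilon_P=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Duhamel's formula, $e^{-itL}-\diag(e^{-itQ_+},e^{-itQ_-})$ has a kernel which is smooth in $(t,x,y)$. So we may treat the two blocks separately. For a scalar selfadjoint block the statements are~\cite[Cor.~1.2, Prop.~2.1, Thm.~4.5]{DG}; see~\cite[Sec.~29.1]{Ho} for the insertion of $W$. We describe what changes for a general matrix $q$.

The principal symbol is real and scalar, so the eikonal equation is unchanged. The transport equations become linear systems along $\Psi_t$ with coefficient $q$, and these are solvable for all times. Thus $e^{-itQ_+}$ is a Fourier integral operator with the same order and canonical relation as in the scalar case. In its principal symbol, $\cT_t$ replaces $\exp(-i\int_0^tq\circ\Psi_s\,ds)$.

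To compute the trace we localise near the diagonal, trivialise the bundle, and take the fibrewise trace of the kernel. The result is a scalar Lagrangian distribution, to which the composition theorems of~\cite{DG} apply as they stand. The wavefront set of $\Tr(W_+e^{-itQ_+})$ therefore consists of points $(t,\tau)$ with $\tau<0$ for which $\Psi_t$ has a fixed point in the microsupport of $W_+$. For the lower block one has $\tau>0$, so that block contributes a rapidly decreasing term as $\lambda\to+\infty$.

It follows that the first assertion of (i) is to be read for the upper block, that is, with $W_-=0$; for general $W$ and $\supp\varphi\cap\cP=\emptyset$, the same calculus applied to $-Q_-$ gives
\begin{equation}\label{eq:both}
I(\lambda)=O\big((1+|\lambda|)^{n-1}\big)\qquad\text{for all }\lambda\in\R .
\end{equation}
The second assertion of (i) holds for general $W$. The principal symbol of a clean composition is an integral of the symbol over the fixed point set, and this gives (iii).

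The first two terms of the stationary phase expansion at $t=0$ involve only the initial amplitude and the first time derivative of its leading part. So $q$ enters linearly and through its trace, with the same coefficient as in the scalar case. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Combine Lemma~\ref{lem:normal}, formula~\eqref{eq:lidskii} and Proposition~\ref{prop:DG}. For the singular support, note that $-h_-(x,\xi)=H(x,-\xi)$, so the two blocks have the same periods. For $c_1$, the divergence theorem in the fibres gives
\[
\int_{H\le1}\partial_{\xi_j}H\,d\xi=\int_{H\le1}\partial_{\xi_j}(H-1)\,d\xi=0 .
\]
By~\eqref{eq:q}, therefore, $(2\pi)^{-n}\int_{H\le1}\tr q\,dx\,d\xi=\int_\Sigma\tr\Phi\,d\nu$.
\end{proof}

\section{Proof of the Weyl laws}\label{sec:weyl}

\subsection{The sharp remainder}
Choose $\varphi_0\neq0$, supported near $0$, with $\hat\varphi_0\geq0$ on $\R$. The convolution of $\hat\varphi_0$ with $\operatorname{sech}(z/y_0)$ is again the Fourier transform of a test function supported near $0$. Its real part is positive on $\Omega$, because that of $\operatorname{sech}(z/y_0)$ is. So~\eqref{eq:lidskii} and~\eqref{eq:both} give
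\begin{equation}\label{eq:local}
\#\{j:|\Re\lambda_j-\lambda|\le1\}\le C(1+|\lambda|)^{n-1}.
\end{equation}
For $\lambda\geq1$ define a measure on $\Omega$ by $\mu_\lambda=\lambda^{1-n}\sum_{\Re\lambda_j\geq0}\delta_{\lambda_j-\lambda}$. By~\eqref{eq:local},
\begin{equation}\label{eq:tails}
\mu_\lambda\{|\Re z-x|\le1\}\le C(1+|x|/\lambda)^{n-1}.
\end{equation}

Fix $\varphi$ as in Theorem~\ref{thm:trace}(ii). Let $\Theta(z)=\frac1{2\pi}\int_0^\infty\hat\varphi(z+s)\,ds$, and let $\one$ be the indicator function of $\{\Re z\le0\}$. Then $\Theta$ is entire and $\Theta-\one$ decreases rapidly in horizontal strips. By~\eqref{eq:local}, the eigenvalues with $\Re\lambda_j<0$ contribute $O(\lambda^{-\infty})$ to the sum in Theorem~\ref{thm:trace}(ii). Integrating that expansion gives, for $n\geq2$,
\[
\sum_{\Re\lambda_j\geq0}\Theta(\lambda_j-\lambda)=c_0\lambda^n+c_1\lambda^{n-1}+o(\lambda^{n-1}),
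\]
and hence
\begin{equation}\label{eq:remainder}
\lambda^{1-n}\big(\fN(\lambda)-c_0\lambda^n-(\Re c_1)\lambda^{n-1}\big)=\int(\one-\Re\Theta)\,d\mu_\lambda+o(1).
\end{equation}
For $n=1$ the same holds with $O(1)$ in place of $o(1)$. The integral is bounded by~\eqref{eq:tails}. This proves the first assertion of Theorem~\ref{thm:weyl}.

\subsection{High-energy estimates}
\begin{lemma}\label{lem:HS}
Let $A$ be selfadjoint and in normal form, and let $W,w$ be as in Proposition~\ref{prop:DG}. Then, with $C$ depending only on $H$,
\[
\limsup_{\lambda\to+\infty}\lambda^{1-n}\|W(A-\lambda+i)^{-n}\|_2^2\le C\int_{H\le1}\tr(w^*w)\,dx\,d\xi .
\]
\end{lemma}
\begin{proof}
Choose $\varphi$ supported near $0$, with $\hat\varphi\geq0$ on $\R$ and $\hat\varphi\geq1$ on $[0,1]$. By the spectral theorem,
\[
\|W(A-\lambda+i)^{-n}\|_2^2\le C\sum_{k\in\Z}(1+|k|)^{-2n}\Tr\big(W^*W\hat\varphi(A-\lambda-k)\big).
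\]
Apply Proposition~\ref{prop:DG}(ii) to each term. The bound~\eqref{eq:both} gives dominated convergence.
\end{proof}

\begin{lemma}\label{lem:aper}
On an aperiodic spacetime, $\int\hat\varphi\,d\mu_\lambda\to2\pi nc_0\,\varphi(0)$ for every $\varphi\in C_c^\infty(\R)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:DG}(ii) we may assume $0\notin\supp\varphi$. The points fixed by $\Psi_t$ for some $t\in\supp\varphi$ then form a closed null set. Choose $W=\diag(W_+,0)$, with $W_+$ microlocally equal to the identity near this set and $\int_{H\le1}\tr(w^*w)<\varepsilon^2$. By Proposition~\ref{prop:DG}(i), $\Tr((1-W)\hat\varphi(L-\lambda))$ decreases rapidly as $\lambda\to+\infty$.

Write $L=A+iB$. Commutation with $A$ preserves the class of zero-order operators which are block diagonal modulo smoothing operators. By induction,
\[
(A-\lambda+i)^k=\sum_{l\le k}B_{kl}(L-\lambda)^l ,
\]
where the $B_{kl}$ lie in this class and do not depend on $\lambda$. The operators $(L-\lambda)^l\hat\varphi(L-\lambda)$ are bounded uniformly in $\lambda$, by integration by parts. Hence so is $(A-\lambda+i)^{2n}\hat\varphi(L-\lambda)$, and Lemma~\ref{lem:HS} gives
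\[
|\Tr(W\hat\varphi(L-\lambda))|\le C_\varphi\|W(A-\lambda+i)^{-n}\|_2\,\|(A-\lambda+i)^{-n}\|_2\le(C_\varphi'\varepsilon+o(1))\lambda^{n-1}.
\]
Now let $\varepsilon\to0$.
\end{proof}

For damped waves on an ultrastatic spacetime, the next lemma is due to Sj\"ostrand~\cite{Sj} in the scalar case and to Klein~\cite{Kl} in the vector case. We follow Sj\"ostrand's idea of averaging by a conjugation, with a Lyapunov metric in place of the scalar average.

\begin{lemma}\label{lem:conc}
For every $\varepsilon>0$, the number of $j$ with $|\Re\lambda_j-\lambda|\le1$ and $\Im\lambda_j\notin[\chi_--2\varepsilon,\chi_++2\varepsilon]$ is $o(\lambda^{n-1})$ as $\lambda\to+\infty$.
\end{lemma}
\begin{proof}
Put $\chi=\chi_++\varepsilon$. Constants $C$ below are independent of $\lambda$ and of the parameter $T\geq1$. On $\cN_1$ define
\[
G=\Big(\int_0^Te^{-2\chi s}\,\cT_s^*\cT_s\,ds\Big)^{1/2},\qquad w_T=\tfrac12e^{-2\chi T}G^{-1}\cT_T^*\cT_T\,G^{-1}.
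\]
Restricting the integral to $[0,1]$ and to $[T-1,T]$, and using the cocycle property, gives $\|G^{-1}\|\le C$ and $\|w_T\|\le C$. Since $\chi>\chi_+$, we have $w_T\to0$ almost everywhere as $T\to\infty$.

Conjugate the upper block by an invertible operator with principal symbol $G$. The resulting operator $L'=A+iB$ is in normal form, with transport $\cT_t'=(G\circ\Psi_t)\cT_tG^{-1}$. The upper block $b$ of the principal symbol of $B$ satisfies $2\langle bv,v\rangle=\frac d{dt}|\cT_t'v|^2$ at $t=0$. From
\[
|\cT_t'Gv|^2=e^{2\chi t}\int_t^{T+t}e^{-2\chi s}|\cT_sv|^2\,ds
\]
we obtain $b=\chi+w_T-\frac12G^{-2}$. The lower block does not depend on $T$. Consequently
\[
B=B'+K',\qquad B\le\chi+W+K,\qquad\|B'\|,\|W\|\le C,
\]
where $K,K'$ are compact and $W$ is selfadjoint and block diagonal of order zero, with upper symbol $w_T$.

Let $\Pi$ be the orthogonal projection onto the span of the root vectors of $L'$ with $|\Re\lambda_j-\lambda|\le1$ and $\Im\lambda_j>\chi+\varepsilon$, and let $m$ be its rank. In a Schur basis, the restriction of $L'-\lambda$ to this space is triangular with bounded diagonal, and its imaginary part is $\Pi B\Pi$. Its off-diagonal part thus has Hilbert-Schmidt norm at most $\sqrt2\|B\Pi\|_2$. Therefore
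\begin{equation}\label{eq:schur}
\|(A-\lambda+i)\Pi\|_2\le C\sqrt m+3\|B\Pi\|_2 .
\end{equation}
For fixed $T$ the right-hand side is $O(\sqrt m)$. Since $K$ is compact, $\|K(A-\lambda+i)^{-1}\|\to0$, so $\|K\Pi\|_2=o(\sqrt m)$. The same holds for $K'$. Hence the right-hand side of~\eqref{eq:schur} is at most $C\sqrt m$ once $\lambda\geq\lambda(T)$.

Splitting according to whether $|A-\lambda|\le R$ or $|A-\lambda|>R$, we find
\begin{align*}
\varepsilon m\le\Tr\Pi(B-\chi)\Pi&\le\sqrt m\,\|W\Pi\|_2+o(m)\\
&\le\sqrt m\,(1+R)^n\|W(A-\lambda+i)^{-n}\|_2+Cm/R+o(m).
\end{align*}
Take $R=2C/\varepsilon$. Lemma~\ref{lem:HS} gives $\limsup\lambda^{1-n}m\le C_\varepsilon\int_{H\le1}\tr w_T^2$, which tends to $0$ as $T\to\infty$.

For the eigenvalues below the strip, take $\chi=\chi_--\varepsilon$ and integrate over $[-T,0]$ in the definition of $G$. Then $b=\chi-w_T+\frac12G^{-2}$ with $w_T=\frac12e^{2\chi T}G^{-1}\cT_{-T}^*\cT_{-T}G^{-1}$, and the same argument applies to $\chi-B$.
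\end{proof}

\subsection{A Tauberian argument in a strip}
\begin{proof}[Proof of~\eqref{eq:main}]
By~\eqref{eq:tails}, every sequence $\lambda\to\infty$ has a subsequence along which $\mu_\lambda$ converges vaguely to a measure $\mu$. It suffices to estimate~\eqref{eq:remainder} along such a subsequence. The measure $\mu$ has bounded mass on vertical strips of width one. The convergence extends to rapidly decreasing continuous functions, and yields the usual inequalities for semicontinuous ones.

Let $\chi_0=\frac12(\chi_++\chi_-)$ and $\delta>\frac12(\chi_+-\chi_-)$, and put $S=\{|\Im z-\chi_0|<\delta\}$. By Lemma~\ref{lem:conc}, $\mu$ is supported in a closed substrip of $S$. We claim that
\begin{equation}\label{eq:quad}
\int f\,d\mu=nc_0\int_\R f(x+i\chi_0)\,dx
\end{equation}
whenever $f$ is holomorphic in $S$ and decreases rapidly in closed substrips. For $f=\hat\varphi$ this is Lemma~\ref{lem:aper}. In general, choose $\psi$ with $\int\psi=1$ and Fourier transform in $C_c^\infty$, and convolve $f$ horizontally with $R\psi(R\,\cdot)$. The result has the form $\hat\varphi$, and~\eqref{eq:quad} follows by dominated convergence as $R\to\infty$.

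The function $\vartheta(z)=2\arctan\exp(\pi(z-i\chi_0)/2\delta)$ maps $S$ conformally onto $\{0<\Re\vartheta<\pi\}$. The condition $\Re z\le0$ corresponds to $\Re\vartheta\le\pi/2$. Put
\[
F_\pm=1-\frac\vartheta\pi\pm\frac{\sin\vartheta}2 .
\]
We have $\frac12\Re\sin\vartheta\geq\frac12\sin\Re\vartheta\geq\frac1\pi\min(\Re\vartheta,\pi-\Re\vartheta)$. Hence
\[
\Re F_-\le\one_{\{\Re z<0\}}\le\one\le\Re F_+\qquad\text{on }S .
\]
The functions $F_\pm-\one$ decrease exponentially. On the line $z=x+i\chi_0$, the function $1-\vartheta/\pi-\one$ is odd and $\sin\vartheta=\operatorname{sech}(\pi x/2\delta)$. So the integral of $F_\pm-\one$ over this line is $\pm\delta$.

Next, $\int_\R(\Theta-\one)(x+iy)\,dx$ vanishes at $y=0$, because the test function defining $\Theta$ has $\varphi'(0)=0$. Its derivative in $y$ is $-i$, so its real part vanishes for all $y$. Applying~\eqref{eq:quad} to $F_+-\Theta$, we get
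\[
\limsup\int(\one-\Re\Theta)\,d\mu_\lambda\le\int(\one-\Re\Theta)\,d\mu\le\Re\int(F_+-\Theta)\,d\mu=nc_0\delta .
\]
In the same way, $F_-$ shows that the lower limit is at least $-nc_0\delta$. Insert these bounds in~\eqref{eq:remainder} and let $\delta$ decrease to $\frac12(\chi_+-\chi_-)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is immediate from~\eqref{eq:main}. In case (i), the conserved inner product makes the spectrum real~\cite[Sec.~4.3.2]{Is}. So the preceding proof applies with $\chi_0=0$ and every $\delta>0$.

In case (ii), consider first the tangent bundle. For $\gamma\in\cN_1$ let $k$ be the tangent vector of the lightlike geodesic, normalised by $g(k,Z)=1$. Since $Z$ is Killing, $k$ is preserved by $\cT_t$, and so is the flag $\R k\subset k^\perp\subset TM$. The three successive quotients carry invariant norms, given by the coefficient of $k$, by $-g$, and by $|g(k,\cdot)|$. All these data are continuous on the compact manifold $\cN_1$.

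Thus $\cT_t$ is block triangular, with isometric diagonal blocks and a bounded generator. Two applications of Duhamel's formula give $\|\cT_t\|\le C(1+t^2)$. By the Cartan decomposition, the norm in any finite-dimensional representation is bounded by a constant times a power of the norm in the vector representation. Hence $\chi_+=\chi_-=0$ for $E$. Finally, $\pounds_Z-\nabla_Z$ is, up to sign, the action of $\nabla Z\in\mathfrak{so}(1,n)$. This Lie algebra is semisimple for $n\geq2$, so $\tr\Phi=0$.
\end{proof}

\section{Failure of the two-term law}\label{sec:counter}

\subsection{A magnetic torus}
For a parameter $\tau\in[1,1.1]$, to be chosen below, let
\[
\Lambda=\sqrt\pi\,(\tau^{1/2}\Z+i\tau^{-1/2}\Z),\qquad\T=\C/\Lambda ,
\]
and give $\T$ the metric $4|dw|^2$. The operators $a=\partial_{\bar w}+w/2$ and $a^*=-\partial_w+\bar w/2$ act on the sections of a hermitian line bundle of degree one over $\T$. They satisfy $[a,a^*]=1$ and $\dim\ker a=1$. So the Laplace-type operator $a^*a$ has the simple eigenvalues $k=0,1,2,\dots$, with an orthonormal eigenbasis $\psi_k$. The unitary Weyl operators $e_p=\exp(pa^*-\bar pa)$, $p\in\C$, satisfy
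\begin{equation}\label{eq:lag}
\langle\psi_k,e_p\psi_k\rangle=\ell_k(|p|^2),\qquad\ell_k(x)=e^{-x/2}\mathrm L_k(x),
\end{equation}
where $\mathrm L_k$ is the Laguerre polynomial; see~\cite[Sec.~1.9]{Fo}.

For $p\in\Lambda$, the function $\exp(p\bar w-\bar pw)$ is a character of $\T$, and all characters arise in this way. It has the same commutators with $a$ and $a^*$ as $e_p$. By irreducibility, the two operators agree up to a constant of modulus one. Thus the trigonometric polynomials on $\T$ are the finite sums $Y=\sum_{p\in\Lambda}y_pe_p$. For $\kappa\geq0$ put
\[
S_\kappa=(a^*-\kappa)a,\qquad R_\kappa(\mu)=(S_\kappa-\mu)^{-1},\qquad Y^\kappa=\sum_py_p\,e^{-\kappa p}\,e_p ,
\]
and define
\begin{equation}\label{eq:f}
f(\mu;Y)=\sin(\pi\mu)\,{\det}_2\big(1+YR_0(\mu)\big)\,\exp\Tr\big[Y(R_0(\mu)-R_0(-1))\big].
\end{equation}
The product of the last two factors is the Fredholm determinant of $(1+YR_0(\mu))e^{-YR_0(-1)}$. Its order at a point is the multiplicity of that point as an eigenvalue of $S_0+Y$, minus its multiplicity for $S_0$; see~\cite[Ch.~IV]{GK}. Hence $f$ is entire in $\mu$ and in the coefficients of $Y$. Its zeros in $\Re\mu>0$ are the eigenvalues of $S_0+Y$ there, with their multiplicities.

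\begin{lemma}\label{lem:f}
The operators $S_0+Y$ and $S_\kappa+Y^\kappa$ have the same eigenvalues and multiplicities. If $y>\kappa/2$ and $r>0$, there is a constant $C=C(\kappa,y,r)$ such that
\begin{equation}\label{eq:fbound}
|f(z^2;Y)|\le Ce^{(2\pi y+1)|\Re z|}\qquad\text{whenever }|\Im z|\le y\text{ and }\|Y^\kappa\|\le r .
\end{equation}
\end{lemma}
\begin{proof}
For $(u,v)\in\C^2$ let $S_{u,v}=(a^*+u)(a+v)$ and $Y_{u,v}=\sum y_pe^{pu-\bar pv}e_p$. When $u=\bar v$, these are the conjugates of $S_0$ and $Y$ by the unitary operator $e_v$. For $(u,v)$ in a given ball and $\mu$ sufficiently negative, $\Tr(S_{u,v}+Y_{u,v}-\mu)^{-2}$ is holomorphic in $(u,v)$. It is constant on $\{u=\bar v\}$, hence constant. By Lidskii's theorem this function of $\mu$ determines the eigenvalues and their multiplicities. Taking $(u,v)=(-\kappa,0)$ proves the first assertion.

In particular, every $S_{u,v}$ has the spectrum of $S_0$. The same continuation now shows that~\eqref{eq:f} is unchanged when $(R_0,Y)$ is replaced by $(R_\kappa,Y^\kappa)$. We estimate this second expression for $f$.

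Let $|\Im z|\geq y$. For real $s$ we have $|s^2-z^2|\geq2|s\Im z|$ and $|s^2-z^2|\geq|z\Im z|$. The first inequality gives $\|\kappa aR_0(z^2)\|\le\kappa/2y<1$. Since $R_\kappa=R_0(1-\kappa aR_0)^{-1}$, the second gives
\[
\|R_\kappa(z^2)\|_2^2\le\frac C{|z\Im z|},\qquad\Big\|\frac d{dz}R_\kappa(z^2)\Big\|_1\le\frac C{|\Im z|}.
\]
Starting from a point with $|\Im z|=y$, integrate vertically out to distance $|\Re z|+y$ from the real axis, then horizontally to the imaginary axis, and then back to $\pm iy$. This yields
\[
\|R_\kappa(z^2)-R_\kappa(-1)\|_1\le C\log(2+|z|).
\]
We also have $|{\det}_2(1+X)|\le e^{\|X\|_2^2/2}$ and $|\sin\pi z^2|\le e^{2\pi|\Re z\,\Im z|}$. So~\eqref{eq:fbound} holds on the lines $|\Im z|=y$.

By~\eqref{eq:f} and the resolvent identity, $|f(\mu;Y)|\le C_Ye^{C_Y|\mu|}$ at distance at least $\frac14$ from the integers, hence everywhere. The Phragm\'en-Lindel\"of principle, applied to $f(z^2;Y)\exp(-(2\pi y+1)\sqrt{z^2+4y^2})$, extends~\eqref{eq:fbound} to the strip.
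\end{proof}

\subsection{A Laguerre determinant}
The next lemma says that a positive proportion of the eigenvalues can be varied independently to first order.

\begin{lemma}\label{lem:minor}
There are $\tau\in[1,1.1]$, $c_*>0$ and an infinite set $\mathcal S\subset100\,\N$ with the following property. For each $\lambda\in\mathcal S$ there are an integer $m\geq c_*\lambda^2$ and sets
\[
I\subset\{k\in\N:\lambda\le\sqrt k<1.01\lambda\},\qquad X\subset\{p\in\Lambda:\Re p\geq1.8\lambda,\ |p|\le2\lambda\},
\]
each with $m$ elements, such that $|\det(\ell_k(|p|^2))_{k\in I,\,p\in X}|\geq e^{-\lambda m}$.
\end{lemma}
\begin{proof}
Let $I_0$ be the set of all $k$ with $\lambda\le\sqrt k<1.01\lambda$. Let $X_0$ be the set of $j\in\Z^2$ with $\sqrt\pi j_1\in[1.8\lambda,1.85\lambda]$ and $\sqrt\pi j_2\in[0.1\lambda,0.2\lambda]$. Both sets have cardinality comparable to $\lambda^2$. The lattice point $p$ with coordinates $j\in X_0$ satisfies $\Re p\geq1.8\lambda$ and
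\[
x_j:=|p|^2=\pi(\tau j_1^2+\tau^{-1}j_2^2)\in[3.2\lambda^2,3.9\lambda^2].
\]
For $x$ in this interval and $k\in I_0$, write $x=(4k+2)\cos^2\phi$. Then $\phi$ stays in a compact subset of $(0,\pi/2)$, where the Plancherel-Rotach formula~\cite[Thm.~8.22.8]{Sz} holds uniformly:
\[
\ell_k(x)=\frac{(-1)^k}{(\pi\sin\phi)^{1/2}(kx)^{1/4}}\Big(\sin\big[(k+\tfrac12)(\sin2\phi-2\phi)+\tfrac{3\pi}4\big]+o(1)\Big).
\]
At fixed $x$, the derivative of the phase in $k$ is $-2\phi$, which stays away from $\pi\Z$. Thus $|\ell_k(x)|\le C/\lambda$ and $\ell_k(x)^2+\ell_{k+1}(x)^2\geq c/\lambda^2$. The Christoffel-Darboux formula is
\[
\sum_{k<K}\ell_k(x)\ell_k(x')=K\,\frac{\ell_{K-1}(x)\ell_K(x')-\ell_K(x)\ell_{K-1}(x')}{x-x'}.
\]
It follows that the Gram matrix $G_{jj'}=\sum_{k\in I_0}\ell_k(x_j)\ell_k(x_{j'})$ satisfies
\[
G_{jj}\geq c,\qquad|G_{jj'}|\le C\min(1,|x_j-x_{j'}|^{-1}).
\]

For $j\neq j'$ put $d_i=j_i^2-j_i'^2$. Then $|x_j-x_{j'}|\geq|\tau^2d_1+d_2|$ and $|d_1|+|d_2|\geq c\lambda|j-j'|$. Treating the cases $|d_2|\le3|d_1|$ and $|d_2|>3|d_1|$ separately, we obtain
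\[
\int_1^{1.1}|G_{jj'}|^2\,d\tau\le\frac C{|d_1|+|d_2|}\le\frac{C}{\lambda|j-j'|}.
\]
Summation gives $\int_1^{1.1}\|G\|_2^2\,d\tau\le C\lambda^2$. By Fatou's lemma there is a $\tau$ for which $\|G\|_2^2\le C'\lambda^2$ for infinitely many $\lambda\in100\,\N$.

The eigenvalues of $G$ which are at least $c/2$ have sum at least $\frac c2\#X_0$. By the Cauchy-Schwarz inequality, their number $m$ is at least $c_*\lambda^2$. By the Cauchy-Binet formula, the squares of the $m\times m$ minors of $(\ell_k(x_j))$ have sum at least $(c/2)^m$. There are at most $2^{\#I_0+\#X_0}\le e^{Cm}$ such minors. So one of them has modulus at least $e^{-C''m}$, which exceeds $e^{-\lambda m}$ for large $\lambda$.
\end{proof}

\subsection{Prescribing clusters}
We fix $\tau$, $c_*$ and $\mathcal S$ as in Lemma~\ref{lem:minor}, and put $\theta=c_*/12$.

\begin{proposition}\label{prop:cluster}
For every $\eta\in(0,1)$ there is a $\kappa$ with the following property. Let $\mathcal O\subset C^\infty(\T;\C)$ be open and non-empty, and let $\lambda\in\mathcal S$ be sufficiently large, depending on $\mathcal O$. Choose any points
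\[
z_j\in[\lambda+j,\lambda+j+1),\qquad0\le j<\lambda/100 .
\]
Then there is a $V\in\mathcal O$ such that, for at least $\theta\lambda$ indices $j$, the operator $S_\kappa+V$ has at least $\theta\lambda$ eigenvalues $z^2$ with $|z-z_j|<\eta$.
\end{proposition}
\begin{proof}
The value of $\kappa$ is specified in Step~3 and depends only on $\eta$. Choose a trigonometric polynomial $Y_0$ with $Y_0^\kappa\in\mathcal O$, and $\varepsilon\in(0,1)$ such that $tY_0^\kappa\in\mathcal O$ for complex $t$ with $|t-1|\le\varepsilon$. Write $df(\mu;Y)[Y']$ for the derivative of $f$ in the direction $Y'$. Apply~\eqref{eq:fbound} with $0$ in place of $\kappa$ and with $y=12$, and use Cauchy's inequality. For large $\lambda$ this gives
\begin{equation}\label{eq:free}
|f(z^2;tY_0)|\le e^{79\lambda},\qquad|df(z^2;tY_0)[Y']|\le e^{79\lambda}\|Y'\|
\end{equation}
whenever $|\Im z|\le12$, $|\Re z|\le1.02\lambda$ and $|t-1|\le1/\varepsilon$.

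\emph{Step 1: the linearised problem.} Take $m,I,X$ from Lemma~\ref{lem:minor} and let
\[
\cM(t)=\big(df(k;tY_0)[e_p]\big)_{k\in I,\,p\in X}.
\]
This matrix is entire in $t$, and $\|\cM(t)\|\le e^{80\lambda}$ for $|t-1|\le1/\varepsilon$. By~\eqref{eq:f} and~\eqref{eq:lag}, the entries of $\cM(0)$ are $(-1)^{k+1}\pi\ell_k(|p|^2)$. Hence $|\det\cM(0)|\geq e^{-\lambda m}$.

Apply Hadamard's three-circle theorem with centre $1$ and radii $\varepsilon,1,1/\varepsilon$. It gives a $t$ with $|t-1|=\varepsilon$ and $|\det\cM(t)|\geq e^{-82\lambda m}$. Fix this $t$. At least $m/2$ singular values of $\cM(t)$ are then at least $e^{-244\lambda}$. So there is a subspace $\mathcal V\subset\C^X$ of dimension at least $m/2$ on which $|\cM(t)v|\geq e^{-244\lambda}|v|$.

\emph{Step 2: choice of a direction.} For $v\in\mathcal V$ put $g_v(z)=df(z^2;tY_0)[\sum_pv_pe_p]$, so that $g_v(\sqrt k)=(\cM(t)v)_k$. Require $g_v$ to vanish to order at least $\lfloor25m/\lambda\rfloor\geq\theta\lambda$ at every $z_j$. These are at most $m/4$ linear conditions. Their solutions are mapped by $\cM(t)$ onto a subspace of $\C^I$ of dimension $m'\geq m/4$.

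Choose a maximal minor of largest modulus in a basis matrix of this subspace. By Cramer's rule, the subspace is a graph over the corresponding $m'$ coordinates, with coefficients of modulus at most one. It therefore contains a vector with $m'$ coordinates equal to $1$ and all coordinates of modulus at most $m$. Let $v\in\mathcal V$ be its preimage, and put $Y_1=\sum_pv_pe_p$ and $g=g_v$. For large $\lambda$,
\begin{equation}\label{eq:size}
\sum_p|v_p|\le e^{250\lambda},\qquad|g(z)|\le e^{330\lambda}\quad\text{for }|\Im z|\le12,\ |\Re z|\le1.02\lambda .
\end{equation}
Call $j$ \emph{good} if $g(\sqrt k)=1$ for some integer $k$ with $\sqrt k\in[\lambda+j,\lambda+j+1)$. Each such interval contains at most $3\lambda$ square roots of integers. So at least $m/(12\lambda)\geq\theta\lambda$ indices are good.

We use Cartan's minimum modulus theorem~\cite[Ch.~I, Thm.~11]{Le} in the following form. If $g(z_*)=1$ and $|g|\le e^N$ on $|z-z_*|\le4e$, then $|g|\geq e^{-C(\eta)N}$ on $|z-z_*|\le2$, outside a family of discs whose diameters have sum less than $\eta$. Taking $z_*=\sqrt k$, we find for each good $j$ a radius $r_j\in(0,\eta)$ such that
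\begin{equation}\label{eq:min}
|g(z)|\geq e^{-C_\eta\lambda}\qquad\text{for }|z-z_j|=r_j .
\end{equation}
The constant $C_\eta$ depends only on $\eta$. In particular it does not depend on $\kappa$.

\emph{Step 3: the non-linear terms.} Let $\kappa=\max(25000,\,10(C_\eta+80))$. Since $\Re p\geq1.8\lambda$ on $X$, the first bound in~\eqref{eq:size} gives
\begin{equation}\label{eq:tiny}
\sum_p|v_pe^{-\kappa p}|\le e^{-1.79\kappa\lambda}.
\end{equation}
For $|s|\le e^{1.79\kappa\lambda}$ we thus have $\|(tY_0+sY_1)^\kappa\|\le2\|Y_0^\kappa\|+1$. Now apply~\eqref{eq:fbound} with this $\kappa$ and $y=0.51\kappa$. As $1.02^2\pi<3.27$, we obtain for large $\lambda$
\[
|f(z^2;tY_0+sY_1)|\le e^{3.3\kappa\lambda}\qquad\text{for }|s|\le e^{1.79\kappa\lambda},\ |z-z_j|\le1 .
\]
Take $s=e^{0.1\kappa\lambda}$. By Cauchy's inequalities in $s$, the terms of order at least two in the Taylor series have sum of modulus at most $2e^{(3.3-2\cdot1.69)\kappa\lambda}\le1$. For good $j$ and $|z-z_j|=r_j$, the bounds~\eqref{eq:free} and~\eqref{eq:min} give
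\[
|f(z^2;tY_0+sY_1)-s\,g(z)|\le e^{79\lambda}+1<e^{80\lambda}\le|s\,g(z)|.
\]
By Rouch\'e's theorem, $f(z^2;tY_0+sY_1)$ has at least $\theta\lambda$ zeros in $|z-z_j|<\eta$. By Lemma~\ref{lem:f}, their squares are eigenvalues of $S_\kappa+V$, where $V=tY_0^\kappa+sY_1^\kappa$.

Finally, \eqref{eq:tiny} and $|p|\le2\lambda$ give $\|sY_1^\kappa\|_{C^l}\le C_l\lambda^le^{-\kappa\lambda}$ for every $l$. So $V\in\mathcal O$ for large $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Let $\Sigma=\T$ if $n=2$, and let $\Sigma=\T\times\mathbb S^{n-2}$ with the product metric if $n\geq3$. Give $\R\times\Sigma$ the ultrastatic metric. The torus component of the velocity of a closed geodesic is zero or parallel to a lattice vector. So this spacetime is aperiodic. We may assume $\eta<1$, and we take $\kappa$ from Proposition~\ref{prop:cluster}.

\emph{Normally hyperbolic operators.} For $V\in C^\infty(\T;\C)$ let
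\[
\Box_V=-\partial_t^2-S_\kappa-V-\Delta ,
\]
where $\Delta\geq0$ is the Laplacian of the sphere, omitted if $n=2$. The multiplicity of $\omega\neq0$ as an eigenvalue of $L$ equals the multiplicity of $\omega^2$ as an eigenvalue of $S_\kappa+V+\Delta$.

For $k\in\N$, let $\mathcal O_k$ be the set of those $V$ for which, for some real $\omega>k$, the open disc of radius $\eta$ about $\omega$ contains at least $c\,\omega^{n-1}$ eigenvalues of $L$. This set is open, by continuity of Riesz projections. We claim that it is dense, for some $c>0$ independent of $\eta$ and $k$. For $n=2$ this follows from Proposition~\ref{prop:cluster}, with $\omega=z_j$ for a good index $j$.

For $n\geq3$, the operator $\Delta$ has the eigenvalues $\nu_l=l(l+n-3)$, with multiplicities at least $c'l^{n-3}$. Let $\lambda\in\mathcal S$ be large and $\omega=1.1\lambda$. As $l$ runs from $0.4\lambda$ to $0.5\lambda$, the numbers $(\omega^2-\nu_l)^{1/2}$ decrease from above $1.02\lambda$ to below $\lambda$, in steps shorter than one. We can therefore choose
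\[
z_j=(\omega^2-\nu_{l_j})^{1/2}\in[\lambda+j,\lambda+j+1)
\]
with distinct $l_j\geq0.4\lambda$. Since $z_j<1.01\lambda$, the inequality $|z-z_j|<\eta$ implies $|(z^2+\nu_{l_j})^{1/2}-\omega|<\eta$. Proposition~\ref{prop:cluster} thus provides, in any non-empty open set, a $V$ for which $L$ has at least $(\theta\lambda)^2c'(0.4\lambda)^{n-3}$ eigenvalues within $\eta$ of $\omega$. This proves the claim.

By Baire's theorem, $\bigcap_k\mathcal O_k$ is dense in $C^\infty(\T;\C)$. For every $V$ in this intersection, $\Box_V$ satisfies~\eqref{eq:cluster}.

\emph{Dirac-type operators.} For such a $V$ put
\[
\mathcal A=\begin{pmatrix}0&a^*-\kappa\\a&0\end{pmatrix},\qquad
V'=\begin{pmatrix}V&0\\0&V-1\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}\mathcal A&V'\\1&-\mathcal A\end{pmatrix}.
\]
Then $\mathcal A^2+V'=\diag(S_\kappa+V,S_\kappa+V)$, and $\mathcal B^2$ is block upper triangular with both diagonal blocks equal to $\mathcal A^2+V'$. Let $\mathcal C=d+d^*$ on the forms of the sphere, and $\mathcal C=0$ if $n=2$. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, define on the tensor product of the bundles
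\[
D=-i\sigma_3\otimes\partial_t+i\sigma_1\otimes\mathcal B+i\sigma_2\otimes\mathcal C .
\]
Then $D^2=-\partial_t^2-\mathcal B^2-\mathcal C^2$. So $D$ is of Dirac type, and $\ker D^2$ contains two copies of $\ker\Box_V$ as an invariant subspace. By Lemma~\ref{lem:double}, $D$ satisfies~\eqref{eq:cluster}.

The formal adjoint $D^*$ is also a stationary Dirac-type operator. The operator $D\oplus D^*$ is symmetric for the invariant non-degenerate form $((u,v)\,|\,(u',v'))=\langle u,v'\rangle+\langle v,u'\rangle$. It satisfies (a), (c) and~\eqref{eq:cluster}.\qed

\section{Literature}
The relativistic trace formula is due to Strohmaier and Zelditch~\cite{SZ}, who remark that the extension to clean fixed point sets is standard. They compute further scalar coefficients in~\cite{SZ2}. Bundle versions are due to Sandoval~\cite{Sa} in the Riemannian case, and to Islam~\cite{Is} and McCormick~\cite{Mc} in the stationary case. All these works concern symmetric operators. Trace formulae with non-unitary flat twists on locally symmetric spaces appear in the work of M\"uller~\cite{Mu} and Anantharaman~\cite{An}.

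For damped waves on an ultrastatic spacetime, the remainder $O(\lambda^{n-1})$ for the real parts is due to Markus and Matsaev~\cite{MM} and to Sj\"ostrand~\cite{Sj}; see Klein~\cite{Kl} for systems. We know of no earlier form of~\eqref{eq:main} or of Theorem~\ref{thm:counter}, even in that setting. The microlocal splitting in Lemma~\ref{lem:aper} is the classical one; see~\cite[Sec.~29.1]{Ho}. The functions $F_\pm$ are harmonic analogues of the Beurling-Selberg majorant and minorant~\cite{Va}.

The operator $S_\kappa$ is a realisation of the shifted harmonic oscillator, whose exponentially large spectral projections were computed by Mityagin, Siegl and Viola~\cite{MSV}. That very small perturbations can redistribute a non-selfadjoint spectrum is familiar from the work of Hager and Sj\"ostrand; see the survey~\cite{Sj2}. There, random perturbations produce a Weyl law. Here the perturbations are chosen so as to destroy its second term.

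\end{document}
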